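\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\renewcommand\theenumi{(\alph{enumi})}
\renewcommand\labelenumi{\theenumi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cay}{\mathsf{Cay}}
\newcommand{\und}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Distance-regular Cayley graphs over abelian groups with a Sylow subgroup of rank at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the distance-regular Cayley graphs over every abelian group with a non-trivial cyclic Sylow subgroup, and those of diameter at least three over every group $\Z_m\times\Z_n$. We also prove that a single Sylow subgroup of rank two excludes all primitive distance-regular Cayley graphs of diameter at least three.
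\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group, written additively, and let $S=-S$ be a generating subset with $0\notin S$. The \emph{Cayley graph} $\cay(G,S)$ has vertex set $G$, and two vertices are adjacent when their difference lies in $S$. The \emph{rank} of an abelian group is its least number of generators.

A connected graph of diameter $d$ is \emph{distance-regular} if, for vertices $x,y$ at distance $i$, the numbers $c_i,a_i,b_i$ of neighbours of $y$ at distance $i-1,i,i+1$ from $x$ depend only on $i$. For $d=2$ it is called \emph{strongly regular}. It is \emph{antipodal} if being at distance $0$ or $d$ is an equivalence relation, and \emph{primitive} if all its distance-$i$ graphs, $1\le i\le d$, are connected. A \emph{crown graph} is $K_{n,n}$ with a perfect matching removed. A \emph{Hadamard graph} is a bipartite antipodal distance-regular graph of diameter four whose antipodal classes have size two.

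Miklavi\v{c} and Poto\v{c}nik \cite{MP07} posed the problem of determining the distance-regular Cayley graphs over a given class of groups; it is also among the open problems of the survey \cite{DKT}. The case $d=2$ is the older theory of partial difference sets, see \cite{Ma}. For cyclic groups Miklavi\v{c} and Poto\v{c}nik \cite{MP03} showed that only cycles, complete graphs, complete multipartite graphs, crown graphs and Paley graphs of prime order occur.

Later work on abelian groups restricts either the connection set or the group. Miklavi\v{c} and \v{S}parl \cite{MS} treated connection sets that cease to generate when some pair $\pm s$ is removed. Van Dam and Jazaeri studied small valencies \cite{DJ19}, and related the bipartite graphs of diameter three and four to difference sets \cite{DJ22}. Zhan, Lu and Huang began the study of groups of rank two, and settled $\Z_{p^s}\times\Z_p$ \cite{ZLH} and $\Z_n\times\Z_p$ \cite{ZHL} for odd primes $p$.

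We show that a hypothesis on one Sylow subgroup is enough, whatever the rest of the group may be.

\begin{Thm}\label{one}
Let $G$ be an abelian group with a non-trivial cyclic Sylow subgroup. Every distance-regular Cayley graph over $G$ is a cycle, a complete graph, a complete multipartite graph, a crown graph, or a Paley graph of prime order.
\end{Thm}

This solves the problem for all abelian groups whose order is divisible by some prime exactly once, and hence for all orders outside a set of density zero. With a Sylow subgroup of rank two, the following Hadamard graphs appear.

\medskip
\noindent\textbf{Construction I.} Let $G=\Z_{2^e}^2$ with $e\ge2$, and let $z\in G$ be an involution. The cyclic subgroups of order $2^e$ not containing $z$ fall into pairs $\{\sg{x},\sg{x+z}\}$. Choose one subgroup from each pair, and let $S$ consist of all generators of the chosen subgroups. For $e=2$ this gives the $4$-cube.

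\medskip
\noindent\textbf{Construction II.} Let $O$ be an abelian group of odd order, and let $\gamma:\Z_2^2\times O\to\{\pm1\}$ satisfy $\sum_x\gamma(x)\chi(x)=\pm2\sqrt{|O|}$ for every character $\chi$. In other words, $\gamma$ is the sign function of a reversible Hadamard difference set. Identify the sets $\Z_4$ and $\Z_2^2$ by binary digits. Put $\eps_8(j)=1$ for $j\equiv\pm1$ and $\eps_8(j)=-1$ for $j\equiv\pm3\pmod 8$. Let
$$G=\Z_8\times\Z_4\times O,\qquad S=\{(j,y,o)\mid j\text{ odd},\ \gamma(jy,o)=\eps_8(j)\}.$$

\begin{Thm}\label{two}
Let $G$ be an abelian group with a Sylow subgroup $A$ of rank two. Let $\Gamma=\cay(G,S)$ be distance-regular of diameter $d\ge3$, and not a crown graph. Then one of the following holds.
\begin{enumerate}
\item $G=A\cong\Z_{2^e}^2$ and $S$ is given by Construction I.
\item $A\cong\Z_8\times\Z_4$ and $S$ is given by Construction II.
\item $A\cong\Z_3^2$ and $|G|$ is even. Either $d=3$ and $\Gamma$ is bipartite or antipodal, or $d=4$ and $\Gamma$ is both.
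\end{enumerate}
Conversely, both constructions give Hadamard graphs.
\end{Thm}

\begin{cor}\label{three}
The distance-regular Cayley graphs of diameter at least three over the groups $\Z_m\times\Z_n$ are the cycles and crown graphs of such diameter, the graphs of Construction I, and the graphs of Construction II over $\Z_8\times\Z_4$ and $\Z_{24}\times\Z_{12}$. The last two have valency $8$ and $72$.
\end{cor}

We do not treat strongly regular graphs over groups without a cyclic Sylow subgroup. In case (c) we give no list of graphs when the Sylow $2$-subgroup has rank greater than two.

The method comes from the proof by Muzychuk and Somlai \cite{MuSo} that $\Z_p^3\times\Z_q$ has the Cayley isomorphism property. For a Sylow subgroup of prime order $q$, they combine $q$-th powers modulo $q$ with the multipliers that move only that subgroup. This determines how the basic sets of a Schur ring meet its cosets. We extend their argument to rank two and apply it to the dual Schur ring, where it shows that $S+S$ contains whole cosets of a large subgroup.

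Section \ref{sec:rings} contains the facts we need on Schur rings and distance-regular graphs. Section \ref{sec:small} deals with Schur rings over groups having a Sylow subgroup of rank at most two. The main results are proved in Section \ref{sec:proof}.

\section{Schur rings}\label{sec:rings}

For $X\subseteq G$ let $\und X$ be the sum of its elements in the group algebra $\Q[G]$. For a character $\chi\in\wh G$ put $\chi(X)=\sum_{x\in X}\chi(x)$. An element of $\Q[G]$ is invariant under translation by a subgroup $L$ if and only if it is annihilated by all characters that are non-trivial on $L$.

\subsection{Schur rings over abelian groups}

A subalgebra $\fA\subseteq\Q[G]$ is a \emph{Schur ring}, or \emph{S-ring}, if it is spanned by the elements $\und X$, where $X$ runs over a partition of $G$ that contains $\{0\}$ and is preserved by $X\mapsto-X$. The parts are the \emph{basic sets}. Their unions are \emph{$\fA$-sets}, and subgroups that are $\fA$-sets are \emph{$\fA$-subgroups}.

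A \emph{multiplier} is an automorphism $x\mapsto mx$ with $\gcd(m,|G|)=1$. A set is \emph{rational} if all multipliers fix it.

\begin{lem}[{\cite[\S\S22, 23 and Theorem 25.4]{W}}]\label{SW}
Let $\fA$ be an S-ring over $G$.
\begin{enumerate}
\item The group elements having a given coefficient in an element of $\fA$ form an $\fA$-set. Every $\fA$-set generates an $\fA$-subgroup.
\item Multipliers permute the basic sets.
\item Suppose that $G$ has composite order and a non-trivial cyclic Sylow subgroup. If $0$ and $G$ are the only $\fA$-subgroups, then there are only two basic sets.
\end{enumerate}
\end{lem}

Call two characters equivalent if they agree on $\fA$. The equivalence classes are the basic sets of the \emph{dual} S-ring $\wh\fA$ over $\wh G$. The $\wh\fA$-subgroups are the annihilators $L^\perp$ of the $\fA$-subgroups $L$, see \cite[\S2.10]{BCN}.

\subsection{Structural properties of distance modules}

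From now on $\Gamma=\cay(G,S)$ is distance-regular of diameter $d$ and valency $k\ge3$. Let $S_i$ be the set of vertices at distance $i$ from $0$, and put $k_i=|S_i|$. These sets are the basic sets of an S-ring, the \emph{distance module}, and
$$\und S\,\und{S_i}=b_{i-1}\und{S_{i-1}}+a_i\und{S_i}+c_{i+1}\und{S_{i+1}}.$$
We use the following standard facts from \cite[\S\S1.3, 4.1, 4.2]{BCN}.

We have $b_i\ge c_j$ whenever $i+j\le d$. The eigenvalues $\chi(S)$ take $d+1$ distinct values, whose sum is $a_1+\dots+a_d$. The primitive idempotent $E_\theta$ of an eigenvalue $\theta$ is a positive multiple of $\sum_iu_i(\theta)\und{S_i}$, where
\begin{equation}\label{rec}
\begin{gathered}
u_0=1,\qquad u_1=\frac\theta k,\qquad u_2=\frac{\theta^2-a_1\theta-k}{kb_1},\\
c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i .
\end{gathered}
\end{equation}

Let $H$ be the half containing $0$ if $\Gamma$ is bipartite, and $H=G$ otherwise. Let $N=S_0\cup S_d$ if $\Gamma$ is antipodal, and $N=0$ otherwise. By Smith's theorem, the only subgroups that are unions of sets $S_i$ are $0,N,H,G$. In particular:
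\begin{equation}\label{smith}
\text{if $1\le i\le d$ and $H\not\le\sg{S_i}$, then $i=d$ and $\Gamma$ is antipodal.}
\end{equation}

Let $\Gamma$ be antipodal with $d\ge3$. Then $|N|\le k$, and $S\cup\{0\}$ meets each coset of $N$ at most once. The image of $S$ in $G/N$ defines the \emph{folded graph}, which is distance-regular of diameter $\lfloor d/2\rfloor$. For $d=4$ its parameter $c_2$ is $|N|$ times that of $\Gamma$.

A bipartite $\Gamma$ with $d=3$ has eigenvalues $\pm k$ and $\pm\sqrt{k-c_2}$. It is antipodal if and only if it is a crown graph. Any bipartite $\Gamma$ with $c_2=k-1$ is a crown graph.

Finally, $\cay(G,S)$ is a bipartite antipodal distance-regular graph of diameter four, with half $H$ and antipodal class $0\ne N<H$, if and only if
\begin{equation}\label{net}
\begin{gathered}
\text{$S$ is a transversal of the $N$-cosets in $G\setminus H$, and}\\
\text{$\chi(S)=\pm\sqrt k$ for all $\chi\notin N^\perp$.}
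\end{gathered}
\end{equation}
Indeed, both conditions amount to $\und S^2=k+c_2(\und H-\und N)$ with $k=|H:N|=c_2|N|$.

We shall need to know that $S$ is nearly always rational. A \emph{$P$-polynomial ordering} is an ordering of the sets $S_i$ by distance in some distance-regular graph $\cay(G,S_j)$ having the same distance module.

\begin{Thm}[{\cite{BB}, \cite[Theorem 4.2.12]{BCN}}]\label{BBthm}
If $d\ge3$ and $k\ge3$, there is at most one $P$-polynomial ordering other than $0,1,\dots,d$. It has one of the forms
\begin{center}
\begin{tabular}{ll}
{\rm(I)} $0,2,4,\dots,3,1$; & {\rm(II)} $0,d,1,d-1,\dots$;\\
{\rm(III)} $0,d,2,d-2,\dots,d-1,1$; & {\rm(IV)} $0,d-1,2,d-3,\dots,1,d$.
\end{tabular}
\end{center}
\end{Thm}

\begin{prop}\label{rational}
Let $d\ge3$, and let $m$ be a multiplier with $mS\ne S$. Then $S_d=\{z\}$ for an involution $z\in H$, and $mS=S+z=S_{d-1}$.
\end{prop}

\begin{proof}
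Write $mS_i=S_{\varphi(i)}$. The permutation $\varphi$ preserves the structure constants, and each of its powers gives a $P$-polynomial ordering. So $\varphi$ is an involution, which excludes (I) and (II).

\emph{Type (IV).} We have $1=k_{d-1}/k=\prod_{i=1}^{d-2}b_i/c_{d-i}$, so $b_1=c_{d-1}$. Let $y\in S_{d-1}$ be adjacent to $x\in S_d$. The $c_{d-1}$ neighbours of $y$ in $S_{d-2}$ exhaust the $b_1$ neighbours of $y$ at distance two from $x$. Hence the neighbours of $y$ in $S_d$ form a clique.

Applying $\varphi$ to $S_1+S_d\subseteq S_{d-1}\cup S_d$ gives $S_{d-1}+S_d\subseteq S_1\cup S_d$. So two adjacent vertices of $S_d$ have the same neighbours in $S_{d-1}$. By the previous paragraph they then have the same closed neighbourhood, which is impossible as $b_1>0$. Thus $a_d=0$, $b_{d-1}=1$ and $k_d=1$. With $S_d=\{z\}$ we get $mS=S_{d-1}=S+z$, and $z\in mS-S\subseteq H$.

\emph{Type (III).} We derive a contradiction. Put $\alpha=a_1+1=k-b_1$ and $\beta=b_{d-1}$. The product $\und{S_1}\,\und{S_d}$ is fixed by $\varphi$ and does not involve $\und{S_1}$. So it equals $\beta\und{S_{d-1}}$, and $c_d=k$. Also
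\begin{equation}\label{S2Sd}
\und{S_d}\,\und{S_2}=b_1\und{S_d}+a_2\und{S_2}+c_3\und{S_{\varphi(3)}}.
\end{equation}
Computing the coefficient of $\und{S_d}$ in $\und{S_1}^2\und{S_d}$ in two ways gives $k\beta=k+c_2b_1$.

If $d=3$, then $k^2=\beta k_2$, that is, $\beta b_1=kc_2$. Hence $\beta(\beta-1)=c_2^2$, which is impossible.

Let $d\ge4$. Since $k$ divides $c_2b_1$, it divides $c_2\alpha$. Therefore $\alpha\beta=\alpha+b_1c_2\alpha/k\ge k$, with equality only if $k=c_2\alpha$.

Put $U=\und{S_1}-\und{S_d}$. By \eqref{S2Sd}, the identity element has coefficient zero in $U^2(\und{S_2}-b_1)$. So some character has $\chi(U)\ne0$ and $\chi(S_2)\ge b_1$. Then $\theta=\chi(S)$ and $\theta'=\chi(mS)$ are distinct, algebraically conjugate eigenvalues. From $\und{S_1}^2-\und{S_d}^2=a_1U$ we get
$$\theta+\theta'=a_1,\qquad-\theta\theta'=\theta^2-a_1\theta=k+c_2\chi(S_2)\ge k\beta.$$

We now use the argument behind the fundamental bound of \cite{JKT}. Let $\eta$ run over the $k-1$ eigenvalues of the subgraph induced on $S$, on the space orthogonal to the all-one vector. Taking traces gives $\sum(\eta+1)=b_1$ and $\sum(\eta+1)^2=\alpha b_1$. The principal submatrix of $E_\theta$ indexed by $S$ is positive semidefinite. By \eqref{rec} this gives $b_1+(\theta+1)(\eta+1)\ge0$, and the same holds for $\theta'$. Hence
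$$0\le\sum_\eta\bigl(b_1+(\theta+1)(\eta+1)\bigr)\bigl(b_1+(\theta'+1)(\eta+1)\bigr)=b_1(k^2+\alpha\theta\theta').$$
But $k^2+\alpha\theta\theta'\le k(k-\alpha\beta)\le0$, so equality holds throughout.

Thus $k=c_2\alpha$, $\theta\theta'=-k\beta$, and each $\eta+1$ equals $-b_1/(\theta+1)$ or $-b_1/(\theta'+1)$. These conjugate values occur equally often. So $\sum(\eta+1)=b_1$ becomes $(k-1)(\alpha+1)=2(k\beta-\alpha)$. Reducing modulo $\alpha$ gives $\alpha=1$. Then $c_2=k$, contrary to $d\ge3$.
\end{proof}

\section{Schur rings over groups with a Sylow subgroup of small rank}\label{sec:small}

Fix a prime $p$ and write $G=A\times B$, where $A$ is the Sylow $p$-subgroup. Let $M_p$ be the group of multipliers acting trivially on $B$. Put
$$P=\{x\in G\mid px=0\},\qquad V=G/pG.$$
In this section $A$ has rank one or two, and this is the dimension of both $P$ and $V$. For $v\in V$ and $X\subseteq G$, let $X^v$ be the intersection of $X$ with the coset $v$. A \emph{line} is a subgroup of order $p$.

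Call an S-ring \emph{$p$-tame} if $p=2$ or $M_p$ fixes every basic set. For odd $p$, a distance module is $p$-tame as soon as $M_p$ fixes $S$.

The next statement extends the coset analysis of \cite[Section 3]{MuSo}.

\begin{prop}\label{coset}
Let $\fA$ be an S-ring over $G$, let $R$ be the largest $\fA$-subgroup contained in $pG$, and let $px\notin R$.
\begin{enumerate}
\item If $A$ is cyclic, then $x+P$ lies in one basic set.
\item If $A$ has rank two and $\fA$ is $p$-tame, there is a line $\ell<P$ such that every basic set meets $x+P$ in a union of $\ell$-cosets.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be a basic set. Modulo $p$, the element $\und X^p$ is supported on $pG$, and its coefficient at $py$ is $|X\cap(y+P)|$. By Lemma \ref{SW}(a) this support lies in $R$. So $p$ divides $|X\cap(x+P)|$ for every basic set $X$. This proves (a), and also (b) for $p=2$.

Let $p$ be odd, and let $x_A$ be the $A$-component of $x$. Suppose that $x_A$ has order $p^j$ with $j\ge2$. The element of $M_p$ acting on $A$ as $1+p^{j-1}$ translates $x+P$ by $p^{j-1}x_A$. We take $\ell=\sg{p^{j-1}x_A}$.

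Otherwise we may assume that $x\in B$. Then $(X-x)\cap P$ consists of the non-zero elements of some number $t$ of lines, possibly together with $0$. Divisibility by $p$ forces $t\in\{1,p+1\}$ if $x\in X$, and $t\in\{0,p\}$ if $x\notin X$. So either $x+P$ lies in one basic set, or it splits into a coset $x+\ell$ and its complement.
\end{proof}

\begin{cor}\label{dual}
Let $Q$ be the smallest $\fA$-subgroup containing $P$, and let $X$ be an $\fA$-set.
\begin{enumerate}
\item If $A$ is cyclic and $v\ne0$, then $\und{X^v}$ is $pQ$-invariant.
\item If $A$ has rank two, $\fA$ is $p$-tame and $v,v'\in V$ are independent, then $\und{X^v}\,\und{X^{v'}}$ is $pQ$-invariant.
\end{enumerate}
\end{cor}

\begin{proof}
The group of $p$-th powers in $\wh G$ is $P^\perp$, and the largest $\wh\fA$-subgroup in it is $Q^\perp$. The characters of order dividing $p$ form $\wh V$. Since $\chi^m(X)=\chi(mX)$, the dual of a $p$-tame S-ring is $p$-tame.

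Let $\chi$ be non-trivial on $pQ$. Then $\chi^p\notin Q^\perp$, so Proposition \ref{coset} applies to $\wh\fA$ and the coset $\chi\wh V$. Consider the function
$$\eta\mapsto(\chi\eta)(X)=\sum_{v\in V}\chi(X^v)\eta(v)\qquad(\eta\in\wh V).$$
In case (a) it is constant, so $\chi(X^v)=0$ for $v\ne0$. In case (b) it is invariant under a line of $\wh V$. So $\chi(X^v)=0$ for all $v$ outside one line of $V$, and $\chi(X^v)\chi(X^{v'})=0$.
\end{proof}

\subsection{The structure of the connection set}

Put $K=H\cap pG$.

\begin{prop}\label{sum}
Suppose that $\Gamma$ is primitive with $d=2$, or that $d\ge3$ and $\Gamma$ is not a crown graph.
\begin{enumerate}
\item If $A$ is cyclic and $v\ne0$, then $S^v$ is empty or a coset of $K$.
\item Let $A$ have rank two, let the distance module be $p$-tame, and let $v,v'$ be independent. Then every element of $H^{v+v'}$ has exactly $|S^v||S^{v'}|/|K|$ representations $s+s'$ with $s\in S^v$ and $s'\in S^{v'}$.
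\end{enumerate}
\end{prop}

\begin{proof}
Assume first that $P\le N$, so that $d\ge3$. Multiplication by $p$ is then injective on $S\cup\{0\}$. Reducing $\und S^p$ modulo $p$ shows that $pS$ is an $\fA$-set of $k$ non-zero elements, where $\fA$ is the distance module. It generates $pG$. Since $|N|\le k$, we get $pG=H\ne G$. So $p=2$ and $2S=S_2$. Then $k_2=k$ and $c_2=k-1$, so $\Gamma$ is a crown graph, a contradiction.

Hence $H\le Q$. It follows that $K\le pQ$, unless $p=2$ and $Q=H\ne G$. In that case $K=2G$. A character that is trivial on $2H$ but not on $2G$ takes the values $\pm i$ on $S$, so it annihilates each $S^v=-S^v$.

In all cases, Corollary \ref{dual} now shows that $\und{S^v}$, respectively $\und{S^v}\,\und{S^{v'}}$, is $K$-invariant. Since $S+S\subseteq H$, it is supported on a single coset of $K$.
\end{proof}

\subsection{Rational subsets of the Sylow subgroup}

The inequality in the next lemma is the one behind Turyn's exponent bound \cite{T}. We also need the case of equality.

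\begin{lem}\label{mark}
Let $p$ be odd, let $A\cong\Z_{p^e}\times\Z_{p^f}$ with $e\ge f\ge1$, and let $X\subseteq A$ be rational. Let $\psi\in\wh A$ have order $p^e$ and kernel $C$. Then $\psi(X)$ is an integer and $|\psi(X)|\le p^f$.

Say that $X$ \emph{marks} $C$ if $e=f$ and $|\psi(X)|=p^e$. In that case $X$ or its complement meets $C+P$ exactly in $C$. The set $X$ marks at most one of the $(p+1)p^{e-1}$ possible kernels.
\end{lem}

\begin{proof}
The primitive $p^j$-th roots of unity sum to $-1$ for $j=1$ and to $0$ for $j\ge2$. So rationality gives $\psi(X)=|X\cap C|-|X\cap(C+y)|$ for every coset $C+y$ of order $p$. This proves the bound. If $e=f$, then $C$ is cyclic and the cosets of order $p$ make up $(C+P)\setminus C$, which gives the description of equality.

Suppose that $X$ marks $C$ and $C'\ne C$. After taking the complement if necessary, $0\in X$, and then $C\cup C'\subseteq X$. Choose $x\in C'\setminus C$ of least order. Then $px$ lies in $C$ and does not generate it, so $px\in pC$. Hence $x\in(C+P)\setminus C$, contrary to $x\in X$.
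\end{proof}

\section{Proof of the main results}\label{sec:proof}

Connected regular graphs of valency at most two are cycles or complete graphs. A cycle of diameter at least three is a Cayley graph over no non-cyclic abelian group. So we may keep the assumption $k\ge3$.

\subsection{Proof of Theorem \ref{one}}

Let $d=2$. If $\Gamma$ is imprimitive, it is complete multipartite. Otherwise $|G|$ is prime by Lemma \ref{SW}(c). The multipliers then permute $S_1$ and $S_2$ transitively, so $\Gamma$ is a Paley graph.

Suppose that $d\ge3$ and $\Gamma$ is not a crown graph. By Proposition \ref{sum}(a), some $S^v$ with $v\ne0$ is a coset of $K$. If $p=2$, then $K=2G$ and $S\supseteq G\setminus2G$, so $d\le2$.

Let $p$ be odd. Every involution of $H$ lies in $K\subseteq S-S$, and so not in $S_d$. By Proposition \ref{rational}, $S$ is rational. Hence $S^v$ is a coset of $K$ for every $v\ne0$. If $H=G$, then $S\supseteq G\setminus pG$ and $d\le2$. If $H\ne G$, then $S\supseteq G\setminus(H\cup pG)$, so $S_3\subseteq pG$. By \eqref{smith}, $\Gamma$ is antipodal of diameter three, and hence a crown graph. Each case is a contradiction. \qed

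\subsection{Reduction to three imprimitive families}

We begin with a remark. Let a primitive strongly regular graph have integer eigenvalues $k>\theta>\tau$ with $k+\tau=2\theta$. Since $\theta\ge1$ and $\tau\le-2$,
\begin{equation}\label{srg}
c_2=k+\theta\tau=2-(\theta-1)(-\tau-2)\le2.
\end{equation}
If moreover $c_2=2$ and $a_1=0$, then $\theta+\tau=-2$. This forces $\theta=1$ and $k=5$, so the graph has $16$ vertices.

\begin{prop}\label{reduction}
Under the hypotheses of Theorem \ref{two}, either $d=3$ and $\Gamma$ is bipartite or antipodal, or $d=4$ and $\Gamma$ is both. If $p=2$ and $\Gamma$ is bipartite, then also $H\setminus2G\subseteq S_2$ and $c_2$ is even.
\end{prop}

\begin{proof}
In Steps 1--3 we assume that the distance module is $p$-tame. Then $|S^v|$ depends only on $\sg v$. Call a line $\sg v<V$ \emph{occupied} if $S^v\ne\emptyset$. Since $S$ generates $G$, at least two lines are occupied.

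Suppose that at least three are. Every non-zero vector is a sum of non-zero vectors from two distinct occupied lines. So Proposition \ref{sum}(b) gives
\begin{equation}\label{cover}
H\setminus pG\subseteq S+S.
\end{equation}
Hence $S_3\subseteq pG$ if $H=G$, and $S_4\subseteq pG$ if $H\ne G$ and $d\ge4$. The claim follows from \eqref{smith}. This case does not arise when $p=2$ and $H\ne G$, since $S$ avoids $H$.

So let exactly two lines $\sg{v_1},\sg{v_2}$ be occupied. Put $\sigma_i=|S^{v_i}|$ and $\sigma_0=|S\cap pG|$, so that
$$k=\sigma_0+(p-1)(\sigma_1+\sigma_2).$$
Call $x\in H$ \emph{generic} if its image in $V$ lies on neither line. By Proposition \ref{sum}(b), all generic elements lie in $S_2$, and $c_2=2\sigma_1\sigma_2/|K|$ is even.

\emph{Step 1: $\Gamma$ is bipartite.} If $p=2$, the generic elements form $H\setminus2G$, and we finish by \eqref{smith} as above.

Let $p$ be odd. Counting the pairs in $S\times S$ with sum in $K$ gives
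$$(p-1)(\sigma_1^2+\sigma_2^2)+\sigma_0^2\le k+c_2(|K|-1).$$
Thus $(p-1)(\sigma_1^2-\sigma_1+\sigma_2^2-\sigma_2)+c_2\le2\sigma_1\sigma_2$. As $p-1\ge2$ and $c_2\ge2$, we obtain
$$(\sigma_1-\sigma_2)^2+(\sigma_1-1)(\sigma_2-1)\le0.$$
So $\sigma_1=\sigma_2=|K|=1$. The unique element of $H^{v_1}$ then has $p-2+2\sigma_0$ common neighbours with $0$. This number is odd, whereas $c_2$ is even, a contradiction.

\emph{Step 2: $\Gamma$ is not bipartite and $d\ne3$.} The non-trivial characters of $V$ give the integer eigenvalues
$$\lambda_1=k-p\sigma_1,\qquad\lambda_2=k-p\sigma_2,\qquad-w=k-p\sigma_1-p\sigma_2.$$
Every element outside $pG$ is generic or adjacent to a generic element, so it has distance at most three from $0$. If $d\ge4$, then \eqref{smith} shows that $d=4$, $\Gamma$ is antipodal and $N\le pG$. The folded graph is then primitive and strongly regular, with $\lambda_1,\lambda_2,-w$ among its eigenvalues. So $\lambda_1=\lambda_2$, and \eqref{srg} gives $|N|c_2\le2$, which is false.

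For Step 4 we note what the same arguments give when $\Gamma$ is primitive with $d=2$ and $a_1=0$. Then \eqref{cover} fails, so exactly two lines are occupied. Hence $c_2$ is even and $\lambda_1=\lambda_2$. By the remark before the proposition, $|G|=16$.

\emph{Step 3: $\Gamma$ is not bipartite and $d=3$.} We derive a contradiction. Put
$$t=\frac{k-w}2=\frac{\lambda_1+\lambda_2}2=\sigma_0+\frac{(p-2)(\sigma_1+\sigma_2)}2.$$
We have $t>0$, since $p=2$ and $\sigma_0=0$ would make $\Gamma$ bipartite.

The coset $v_1+v_2$ lies in $S_2$. By Fourier inversion on $V$, for every polynomial $\pi$ the coefficient of $\und{S_2}$ in $\pi(\und S)$ is therefore
\begin{equation}\label{functional}
\bigl(\pi(k)-\pi(\lambda_1)-\pi(\lambda_2)+\pi(-w)\bigr)/|G|.
\end{equation}
For $\pi(x)=(x-t)^3$ this is zero, while the coefficient equals $c_2(a_1+a_2-3t)$. So $a_1+a_2=3t$.

Applied to the idempotents, \eqref{functional} gives $u_2(\lambda_i)<0<u_2(-w)$, and $u_2(\theta)=0$ for any further eigenvalue $\theta\ne k$. The quadratic $u_2$ has one negative and one positive root. As $-w<\lambda_i$, it follows that $w>0$.

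Next, $a_3\ge t$. Indeed, the four eigenvalues sum to $3t+a_3$. If $\lambda_1\ne\lambda_2$, this gives $a_3=t$. If $\lambda_1=\lambda_2=t$, the remaining eigenvalue is $a_3$. It is then the positive root of $u_2$, and so exceeds $t$.

Counting the pairs in $S\times S$ with sum in the coset $v_1$ gives $a_1\sigma_1\le2\sigma_0\sigma_1+(p-2)\sigma_1^2$. So $h=2t-a_1$ is non-negative. In these terms $k=2t+w$, $a_2=t+h$, $b_1=w-1+h$, and
$$Z:=kb_1u_2(-w)=k(w-1)-hw>0.$$
In particular $w\ge2$.

Now take $\theta=-w$ in \eqref{rec}. The equation for $i=3$ gives $u_3=-c_3u_2/(a_3+w)$. As $c_3=k-a_3\le t+w$, we have $u_3\ge-u_2$. The equation for $i=2$ then gives
$$c_2w/k=(a_2+w)u_2+b_2u_3\ge(a_2+w-b_2)u_2=(2h+c_2)u_2.$$
Multiplying by $kb_1$ and rearranging, we get
$$c_2\bigl(hw-t(w-1)\bigr)\ge hZ.$$
Hence $h>0$ and $c_2>Z/w=k-h-k/w$. Since $k/w=1+2t/w\le1+t$, this says that $c_2>k-a_2-1$. So $b_2<1$, a contradiction.

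\emph{Step 4: the distance module is not $p$-tame.} Now $p$ is odd, and by Proposition \ref{rational} we have $N=\sg z\le H$ and $mS=S+z=S_{d-1}$ for some $m\in M_p$. If $d=3$ we are done, so let $d\ge4$.

Since $mS$ and $S$ are disjoint, $S\cap B=\emptyset$. Comparing the coefficients of $\und{S_{d-1}}$ in $(\und{mS})^2=\und S^2$ gives $a_1=0$. A character $\chi$ of $2$-power order with $\chi(z)=-1$ satisfies $\chi(S)=\chi(mS)=-\chi(S)$, so $\chi(S)=0$. If $d=4$, then $S_2+z=S_2$, so $\chi(S_2)=0$ and $\chi(S)^2=k$. Hence $d\ge5$.

The folded graph $\cay(G/N,\bar S)$ is thus triangle-free of diameter at least two, and $\bar S$ is rational. If $H=G$, it is primitive. By the tame case it has diameter two and $16$ vertices, although $p$ is odd.

If $H\ne G$, then $d$ is even, and the folded graph is bipartite, not antipodal, and of diameter at least three. By the tame case its diameter is three. By Theorem \ref{one}, the Sylow $2$-subgroup of $G/N$ is not cyclic, so some character $\beta$ of $B/N$ is non-trivial on $H/N$. We have
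$$\sum_{\psi\in\wh A}(\psi\beta)(\bar S)=|A|\,\beta(\bar S\cap B/N)=0.$$
But this sum has an odd number of real terms, all of the same non-zero absolute value. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{two} in the case of diameter three}

We reduce both families to the following lemma on reversible difference sets. Restrictions of this kind for Hadamard difference sets go back to McFarland \cite{McF}.

\begin{lem}\label{rds}
Let $D$ be a subset of a non-trivial abelian group $J$ with $\chi(D)=\pm\rho$ for all $\chi\ne1$, where $\rho\ge2$ is an integer. Then the Sylow $2$-subgroup of $J$ has rank at least two. Every Sylow subgroup of odd order and rank two is isomorphic to $\Z_3^2$.
\end{lem}

\begin{proof}
Put $n=|J|$ and $\kappa=|D|$. The set $D$ is rational, and $\und D^2=\rho^2+(\kappa-\rho^2)\und J$. Hence $\kappa(n-\kappa)=\rho^2(n-1)$. Also $\kappa\ge\rho^2$, and likewise $n-\kappa\ge\rho^2$.

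Reduce $\und D^2$ modulo $2$. If $n$ is odd, we get $\kappa\in\{0,1,n-1,n\}$, which is false. If $J$ has a unique involution $y$, then $2J\ne J$, so $\kappa-\rho^2$ is even and $D\setminus\sg y$ is $y$-invariant. Then $|\chi(D)|\le1$ whenever $\chi(y)=-1$. This contradiction proves the first claim.

Write $J=A\times B$, with a Sylow subgroup $A$ as in Lemma \ref{mark}. We know that $|B|\ge4$. For a character $\eta$ of order $p$, let $\nu(\eta)$ be the number of $\chi\ne1,\eta^{-1}$ with $\chi(D)\ne(\chi\eta)(D)$. Parseval's identity gives
$$4\rho^2\nu(\eta)+2(\kappa-\eta(D))^2=2n(\kappa-\eta(D)).$$
Therefore
\begin{equation}\label{nu}
\nu(\eta)=\frac{n-2}2\pm\frac{n-2\kappa}{2\rho}>\frac n2\Bigl(1-\frac1\rho\Bigr)\ge|A|.
\end{equation}

Let $\rho_p$ be the $p$-part of $\rho$, and put $D_b=(D-b)\cap A$ for $b\in B$. Let $\psi\in\wh A$ have order $p^e$. By Fourier inversion on $B$, the integers $\psi(D_b)$ are divisible by $\rho_p$ and not all zero. So $\rho_p\le p^f$ by Lemma \ref{mark}.

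For $1\ne\beta\in\wh B$, the set $Y_\beta=\{\psi\in\wh A\mid(\psi\beta)(D)=\rho\}$ is rational. For $0\ne x\in A$ we have
$$2\rho\sum_{\psi\in Y_\beta}\psi(-x)=|A|\sum_{b\in B,\ x+b\in D}\beta(b).$$
So the sum on the left is an integer divisible by $|A|/\rho_p\ge p^e$. Apply Lemma \ref{mark} to $\wh A$. For $x$ of order $p^e$, the sum vanishes unless $e=f$, $\rho_p=p^e$ and $Y_\beta$ marks $\sg x^\perp$.

Suppose that all these sums vanish. Let $\eta=\psi^{p^{e-1}}$ with $\psi$ of order $p^e$. Every $x\in A$ with $\eta(x)\ne1$ has order $p^e$, so every $Y_\beta$ is $\eta$-invariant. Then $\nu(\eta)\le|A|$, contrary to \eqref{nu}. Hence $e=f$ and $\rho\ge p^e$.

Let $\Omega=\{\eta\in\wh A\mid\eta^p=1\}$. If $Y_\beta$ marks nothing, it is $\Omega$-invariant. If it marks $C$, replace it by its complement if necessary, so that it meets $C\Omega$ in $C$. Then $Y_\beta\setminus C$ is annihilated by all $x$ of order $p^e$, and is $\Omega$-invariant. So each $\beta\ne1$ contributes at most $2p^e(p^2-p)$ to $\sum_{1\ne\eta\in\Omega}\nu(\eta)$. The characters with $\beta=1$ contribute at most $p^4/2$ for each coset of $\Omega$ in $\wh A$.

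Put $L=(p+1)p^{e-1}$. Summing \eqref{nu} over $\eta$ and dividing by $(p^2-1)|A|$, we get
$$\frac{|B|}2\Bigl(1-\frac1\rho\Bigr)<\frac{2(|B|-1)}L+\frac{p^2}{2(p^2-1)}.$$
If $p^e\ne3$, then $\rho\ge5$ and $L\ge6$. So $2|B|/5<(|B|-1)/3+9/16$, which fails for $|B|\ge4$.
\end{proof}

Let $d=3$. We show that $G$ has a quotient $\Z_2\times J$ by a $2$-subgroup, where $J$ satisfies the hypothesis of Lemma \ref{rds}. The Sylow $2$-subgroup of $G$ then has rank at least three. So $A$ has odd order, and case (c) of Theorem \ref{two} holds.

\emph{Suppose that $\Gamma$ is bipartite.} As it is not a crown graph, $S$ is rational by Proposition \ref{rational}, and $\rho=\sqrt{k-c_2}$ is an integer with $\rho\ge2$. The adjacency matrix between the two halves is invertible, and it intertwines the two actions of $x\mapsto-x$. Comparing traces, this map has equally many fixed points in both halves. So there is an involution $g\notin H$, and we take $J=H$ and $D=S+g$.

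\emph{Suppose that $\Gamma$ is antipodal and not bipartite.} Then $S\cup\{0\}$ is a transversal of $N$. Put $n=k+1=|G:N|$. We have $\und S^2=k+a_1\und S+c_2(\und G-\und N-\und S)$. So for $\chi\notin N^\perp$ the value $\chi(S)$ is one of two numbers $\theta>\tau$, with $\theta+\tau\in\Z$ and $\theta\tau=1-n$. Since $-k<\tau<\theta<k$, we have $\theta>1$ and $\tau<-1$. These properties persist when a proper subgroup of $N$ is factored out, and we use no others.

Put $\delta=\theta-\tau$. For $\chi\notin N^\perp$ let $Y=\{\psi\in N^\perp\mid(\chi\psi)(S)=\theta\}$. Fourier inversion gives
\begin{equation}\label{inv}
\delta|Y|=-\tau n,\qquad\delta\sum_{\psi\in Y}\psi(-s)=n\chi(s)\quad(s\in S).
\end{equation}
So $\rho=n/\delta$ is an algebraic integer. If $\delta$ were irrational, the first equation would force $\theta=-\tau$. Then $\delta^2=4k$ would divide $(k+1)^2$, which is false. Thus $\theta,\tau,\rho$ are integers and $S$ is rational. Moreover $\rho\ge2$, because $n-\delta=(\theta-1)(-\tau-1)>0$.

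We claim that $N$ is a $2$-group. Otherwise we may assume that $|N|=q$ is an odd prime. Write $G=G_q\times G_{q'}$. For $0\ne b\in G_{q'}$, the unique element of $S\cap(b+N)$ is fixed by $M_q$, so it is $b$. As $S$ generates $G$, it follows that $q$ divides $n$.

Take $\chi\notin N^\perp$ of $q$-power order. Then $\chi(S)\equiv k\equiv-1\pmod q$. Since $\theta\tau\equiv1$, we get $\theta\equiv\tau\equiv-1\pmod q$. Summing over the characters $\psi$ of $G_q/N$ gives
$$\sum_\psi\bigl((\chi\psi)(S)+1\bigr)=|G_q/N|\,|G_{q'}|=n.$$
Modulo $\delta$, each term equals $\theta+1$ and $n$ vanishes. So $\delta$ divides $|G_q/N|(\theta+1)$. It also divides $\theta^2-1$, because $n=1-\theta\tau$. As $q\nmid\theta-1$, it divides $\theta+1$. But $0<\theta+1<\delta$, and the claim follows.

We may now assume that $N=\sg z$ has order two. If $z=2g$, the element $s\in S\cap(g+N)$ satisfies $s+z=-s\in S$, which is impossible. So some character $\chi$ of order two has $\chi(z)=-1$, and $G\cong\Z_2\times G/N$. For this $\chi$, equation \eqref{inv} shows that $D=Y$ satisfies the hypothesis of Lemma \ref{rds} in $J=N^\perp\cong G/N$. \qed

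\subsection{Proof of Theorem \ref{two} in the case of diameter four}

Here \eqref{net} holds. It persists when a proper subgroup of $N$ is factored out.

\begin{lem}\label{twogroup}
$N$ is a $2$-group.
\end{lem}

\begin{proof}
Otherwise $S$ is rational by Proposition \ref{rational}, so $\sqrt k$ is an integer. We may assume that $|N|=q$ is an odd prime. As before, $S\cap(G_{q'}+N)=G_{q'}\setminus H$. Take $\chi\notin N^\perp$ of $q$-power order. Summing over the characters $\psi$ of $G_q/N$ gives
$$\sum_\psi(\chi\psi)(S)=|G_q/N|\,|G_{q'}|/2=k.$$
The sum has an odd number of terms $\pm\sqrt k$, so $\sqrt k$ is odd. Then $|G|=2qk$ is twice an odd number, contrary to Theorem \ref{one}.
\end{proof}

Assume for the moment that $N=\sg z$ has order two, so that $|G|=4k$. Define $F=1$ on $S$, $F=-1$ on $S+z$, and $F=0$ on $H$. Then $F(-x)=F(x)$ and $F(x+z)=-F(x)$, and \eqref{net} reads
\begin{equation}\label{bent}
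\sum_xF(x)\chi(x)=\pm2\sqrt k\qquad\text{whenever }\chi(z)=-1.
\end{equation}

For a multiplier $m$, the Galois automorphism $\zeta\mapsto\zeta^m$ multiplies $\sqrt k$ by a sign $\eps(m)$. By \eqref{bent},
\begin{equation}\label{eps}
F(mx)=\eps(m)F(x).
\end{equation}
Some element of $2$-power order lies outside $H$. So $\eps$ is trivial on $M_q$ for every odd prime $q$, and $\sqrt k$ lies in a cyclotomic field of $2$-power conductor. Thus either $k$ is a square and $\eps=1$, or $k$ is twice a square and $\eps=\eps_8$.

Write $A=\sg{g_1}\times\sg{g_2}$, where $g_1,g_2$ have orders $p^e\ge p^f$.

\emph{The case of odd $p$.} For $b\in B$ the set $X_b=(S-b)\cap A$ is rational, and it is empty if $b\in H$. Let $\psi\in\wh A$ have order $p^e$. The sum $\sum_b\psi(X_b)\beta(b)$ equals $\pm\sqrt k$ if $\beta(z)=-1$, and $0$ otherwise. Hence $\sum_b\psi(X_b)^2=k/2$. By Fourier inversion, each $\psi(X_b)^2$ is divisible by $|A|$, which is the $p$-part of $k$.

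Lemma \ref{mark} now shows that $e=f$, and that the kernel of $\psi$ is marked by exactly $k/(2|A|)=|B|/8$ of the $|B|/2$ sets $X_b$ with $b\notin H$. Each set marks at most one kernel. So $(p+1)p^{e-1}\le4$, and $A\cong\Z_3^2$.

\medskip
For $p=2$, Proposition \ref{reduction} gives $z\in2A$ and $4\mid k=2c_2$. In particular $|A|\ge16$.

\emph{The case $p=2$, $e=f$.} The $2$-part of $k$ is a square, so $\eps=1$. Every $x\in A\setminus H$ has order $2^e$. For $b\in B$, equation \eqref{eps} shows that $F(x+b)$ depends only on $\sg x$ and $b$. Hence $z\notin\sg x$, since otherwise $x+z$ would also generate $\sg x$. By counting, $A\setminus H$ consists of all generators of the cyclic subgroups of order $2^e$ that do not contain $z$.

Let $\psi\in\wh A$ with $\psi(z)=-1$. Its kernel is one of these subgroups, say $\sg c$. The sum of $\psi$ over the generators of a cyclic subgroup of order $2^e$ is $2^{e-1}$ for $\sg c$, is $-2^{e-1}$ for $\sg{c+z}$, and is $0$ for all others. So \eqref{bent} is equivalent to
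$$\sum_{b\in B}F(c+b)\beta(b)=\pm\sqrt{|B|}\qquad(c\in A\setminus H,\ \beta\in\wh B).$$
For $0\ne b'\in B$ this would give $\sum_bF(c+b)F(c+b+b')=0$, although the sum has an odd number of terms $\pm1$. So $B=0$, and $S$ is given by Construction I. Conversely, for $B=0$ the condition holds automatically. So Construction I always gives a Hadamard graph.

\emph{The case $p=2$, $e>f$.} Here $e\ge3$. Put $z_0=2^{e-1}g_1\in H$. If $z_0\ne z$, then $z_0\in S_2$ and $|S\cap(S+z_0)|=k/2$. Thus
\begin{equation}\label{half}
\text{if $z_0\ne z$, then $F(x+z_0)=F(x)$ for exactly half of the $x\in G\setminus H$.}
\end{equation}
The set $G\setminus H$ consists of two of the cosets $g_1+2G$, $g_1+g_2+2G$ and $g_2+2G$. The multiplier $m_0\in M_2$ acting on $A$ as $1+2^{e-1}$ translates the first two of these by $z_0$.

Suppose that $\eps(m_0)=1$. Then $F(x+z_0)=F(x)$ on these two cosets, so $z_0\ne z$. By \eqref{half}, $g_2\notin H$ and $F(x+z_0)=-F(x)$ on $g_2+2G$. As $z\in2A$, we have $f\ge2$. Let $m\in M_2$ act on $A$ as $1+2^{f-1}$. It moves the elements $g_2$ and $g_2+2^{e-f}g_1$ of $g_2+2G$ by $z$ and $z+z_0$, in some order. So it changes the sign of $F$ at one of them and not at the other, contrary to \eqref{eps}.

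Hence $\eps(m_0)=-1$, which means that $\eps=\eps_8$ and $e=3$. As $k$ is twice a square, $e+f$ is odd, so $f=2$. The multiplier acting on $A$ as $5$ fixes $g_2$, so $F(g_2)=0$ and $g_2\in H$. Now $F(x+z_0)=-F(x)$ everywhere, and $z=z_0$ by \eqref{half}.

Write $G=\Z_8\times\Z_4\times B$ and put $\gamma(y,b)=F(1,y,b)$. By \eqref{eps}, $F(j,y,b)=\eps_8(j)\gamma(jy,b)$ for odd $j$. A character with $\chi(z)=-1$ has the form $\chi(j,y,b)=\zeta^{lj+2l'y}\beta(b)$, where $\zeta=\exp(\pi i/4)$ and $l$ is odd. Since $\sum_j\eps_8(j)\zeta^{lj}=2\sqrt2\,\eps_8(l)$ for odd $l$, we get
$$\sum_xF(x)\chi(x)=2\sqrt2\sum_{y,b}\eps_8(l+2l'y)\,\beta(b)\,\gamma(y,b).$$
Up to sign, the functions $y\mapsto\eps_8(l+2l'y)$ are exactly the four characters of $\Z_2^2$. As $k=8|B|$, condition \eqref{bent} is the condition on $\gamma$ in Construction II.

Conversely, any $\gamma$ as in Construction II has real Fourier coefficients, so $\gamma(y,-b)=\gamma(y,b)$ and $S=-S$. The same computation shows that it gives a Hadamard graph.

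\emph{The case $|N|>2$.} By Lemma \ref{twogroup} we can choose $N_0<N$ of index two and apply the above to $G/N_0$. For odd $p$ this gives $A\cong\Z_3^2$, which is case (c).

Let $p=2$. As $N\le2G$, the Sylow $2$-subgroup of $G/N_0$ has rank two. By Proposition \ref{rational}, $S$ is rational, so $k$ is a square and $G/N_0\cong\Z_{2^j}^2$ for some $j$. Then $G$ is a $2$-group of rank two and order greater than $2^{2j}$. So some $s\in S$ has $0\ne2^js\in N_0$. Now $s$ and $(1+2^j)s$ are distinct elements of $S$ in one coset of $N$, a contradiction. This completes the proof of Theorem \ref{two}. \qed

\subsection{Proof of Corollary \ref{three}}

Let $G$ have rank at most two, let $d\ge3$, and let $\Gamma$ be neither a cycle nor a crown graph. By Theorem \ref{one}, every non-trivial Sylow subgroup has rank two. By Theorem \ref{two}, $|G|$ is even and its odd part $O$ is trivial or $\Z_3^2$. Applied to the Sylow $2$-subgroup, the same theorem shows that $S$ comes from Construction I or II.

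Both values of $O$ occur in Construction II. For $O=0$, let $\gamma$ take the value $-1$ exactly once. For $O=\Z_3^2$, let $\ell_0,\dots,\ell_3$ be the four lines of $O$. Let $\gamma=-1$ exactly on the classical $(36,15,6)$ difference set
$$\bigl(\{0\}\times(O\setminus\ell_0)\bigr)\cup\bigcup_{y=1}^3\bigl(\{y\}\times\ell_y\bigr).$$
The resulting groups are $\Z_8\times\Z_4$ and $\Z_{24}\times\Z_{12}$, and the valency is $|G|/4$. \qed

\end{document}
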